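# Parameter-independent domain-size conditions for the absence of patterns in an activator-depleted reaction-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how small a stationary domain must be to exclude patterns in the activator-depleted (Schnakenberg) system. The conditions of Sarfaraz and Madzvamuse concern one Fourier mode of the linearisation at the uniform steady state. Here the full nonlinear system is treated, in dimensions one to three. Let $\gamma$ be the reaction rate and $\ell$ the diameter of the domain. If $\gamma\ell^2$ is below a constant depending only on the shape of the domain, then every positive solution becomes spatially uniform at an exponential rate. The constant is independent of the kinetic parameters, the diffusion ratio and the initial data, and it is universal for convex domains. For steady states an explicit constant is obtained, which is optimal on an interval. Conversely, on rectangles both stationary and spatio-temporal patterns exist for suitable parameters as soon as $\gamma$ exceeds the first nonzero Neumann eigenvalue.

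**Keywords:** Reaction-diffusion systems; Schnakenberg kinetics; Domain size; Spatial uniformity; Turing instability; Hopf bifurcation

## 1. Introduction

Reaction-diffusion systems have served as models of pattern formation since the work of Turing [1], and the activator-depleted kinetics [2] are a standard example. Sarfaraz and Madzvamuse [3] related their bifurcations to the size of the domain. On a square of side $L$, with reaction rate $\gamma$ and diffusion ratio $d$, they showed that the mode $(i,j)$ cannot undergo a Hopf bifurcation when

$$L^2<\pi^2(d+1)(i^2+j^2)/\gamma. \tag{1}$$

Analogous conditions were later found for discs, annuli and cross-diffusion [4, 5, 6]. Bifurcating solutions were studied in [7], and the instability of uniform oscillations in [8, 9]. These results describe the neighbourhood of a uniform state. They do not determine the fate of arbitrary initial data.

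The classical global result is due to Conway, Hoff and Smoller [10]. Solutions in a bounded invariant region become uniform if the slowest diffusion dominates the Jacobian of the kinetics on that region. Hale [11] treated attractors under large diffusion, and contraction criteria appear in [12, 13]. Cupps, Morgan and Tang [14] dispense with the invariant region, but require all diffusion coefficients to be large in terms of the data and the kinetics. Such criteria do not give one threshold for the whole parameter space, since the Jacobian is unbounded over that space even at the steady state, and $d$ may be arbitrarily small. To our knowledge, the known nonexistence results for stationary patterns, such as [15], also have thresholds that depend on the kinetic parameters.

The main result of the present work, Theorem 1, is a single bound on the domain size that forces every solution to become uniform, for all kinetic parameters and all $d>0$. It includes the regime of large relaxation oscillations, in which inhomogeneities can be strongly amplified for a short time. The proof does not bound the Jacobian. It compares the amplification with the logarithmic growth of the activator mass, whose time average is controlled by $\gamma$ alone. Theorem 2 gives explicit constants for steady states. It extends to the system the integral method of Bidaut-Véron and Véron [16], which Dolbeault and Kowalczyk [17] applied to the scalar problem of Lin, Ni and Takagi [18]. Theorem 3 shows that both results have the correct scale, and that (1) does not exclude spatio-temporal patterns.

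Section 2 introduces the model. Section 3 contains the linear analysis and the nonlinear estimates. The three theorems are stated and proved in Section 4, and Section 5 concludes.

## 2. Model equations

Let $\Omega\subset\mathbb R^N$, $1\le N\le3$, be a bounded connected smooth domain or a box (an interval, rectangle or cuboid). Let $\ell$ be its diameter and $\mu_1$ the first nonzero Neumann eigenvalue of $-\Delta$. For $\alpha,\beta,\gamma,d>0$ consider

$$u_t=\Delta u+\gamma(\alpha-u+u^2v),\qquad v_t=d\Delta v+\gamma(\beta-u^2v), \tag{2}$$

with zero-flux boundary conditions and strictly positive initial data in $C(\overline\Omega)$. Solutions are positive, classical for $t>0$ and global [19]. For boxes the same proof applies after even reflection. The unique uniform steady state is $(u_s,v_s)=(\alpha+\beta,\beta/(\alpha+\beta)^2)$. The *kinetic system* is (2) without diffusion.

### 2.1 Rescaling

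Put $g=\gamma\ell^2$. Measure length in units of $\ell$ and time in units of $\ell^2$, and multiply $u$ and $v$ by $\sqrt g$. On a domain of diameter one, (2) becomes

$$u_t=\Delta u+a-gu+u^2v,\qquad v_t=d\Delta v+b-u^2v, \tag{3}$$

where $a=g^{3/2}\alpha$ and $b=g^{3/2}\beta$. A bar denotes the spatial mean, $L^r$ norms use normalised measure, and $\operatorname{osc}f=\max f-\min f$.

The Neumann heat semigroup $H_t$ of the rescaled domain satisfies

$$\|H_tf\|_\infty\le A(1+t^{-3/2})\|f\|_1,\qquad \|H_tf-\bar f\|_2\le e^{-\lambda t}\|f-\bar f\|_2 \tag{4}$$

for some $A\ge1$ and $0<\lambda\le1$ [20]. Set $\varphi(t)=1+t^{-3/4}$. By symmetry of $H_t$, its norms from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$ are at most $A\varphi(t)$. Consequently $\|H_tf-\bar f\|_\infty\le 4A^2e^{-\lambda(t-2)}\|f\|_1$ for $t\ge2$. There are therefore $B\ge1$ and $\tau\ge2$, depending only on $A$ and $\lambda$, such that

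$$\operatorname{osc}H_tf\le Be^{-\lambda t}\operatorname{osc}f\quad(t\ge0),\qquad H_\tau f\ge\bar f/2\quad(f\ge0).$$

We use the standard equivalent seminorm $[f]=\sup_{t\ge0}e^{\lambda t}\operatorname{osc}H_tf$, for which

$$\operatorname{osc}f\le[f]\le B\operatorname{osc}f,\qquad [H_tf]\le e^{-\lambda t}[f]. \tag{5}$$

### 2.2 Remark

For convex domains $A$ and $\lambda$ can be taken universal. The Payne–Weinberger inequality [21] allows $\lambda=1$. The Li–Yau bound [22] estimates the diagonal of the heat kernel by $C/|B(x,\sqrt t)\cap\Omega|$, and convexity gives $|B(x,r)\cap\Omega|\ge r^N|\Omega|$ for $r\le1$. For boxes one can use the product of the one-dimensional kernels instead.

### 2.3 Mass balance

For a solution of (3) let $m(t)=\min u$ and $M(t)=\max u$, and define

$$S=\bar u+\bar v,\qquad P=\bar uS,\qquad q=\big(a+\overline{u^2v}\big)/\bar u .$$

Integration over the domain gives

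$$\bar u'=(q-g)\bar u,\qquad S'=a+b-g\bar u,\qquad (\log P)'\ge q-2g. \tag{6}$$

Thus $\bar u$ and $S$ decay at exponential rate at most $g$, and $P$ at rate at most $2g$. Since $u(t)\ge e^{-g\tau}H_\tau u(t-\tau)$, for $g\tau\le\log(3/2)$ we have

$$m(t)\ge\bar u(t-\tau)/3\qquad(t\ge\tau). \tag{7}$$

Define $V$ by $V'=b-m^2V$ and $V(0)=\max v(0)$. Then $w=V-v$ satisfies

$$w_t=d\Delta w-m^2w+(u^2-m^2)v, \tag{8}$$

so $0\le w\le V$.

By comparison, $m\ge m_0:=\min\{m(0),a/g\}>0$, and hence $V$ is bounded. Since $S'\le a+b+gV-gS$, the mass $S$ is bounded too. These bounds depend on the solution and are used only qualitatively. Boundedness of $S$ and (6) imply

$$b\le g\limsup_{t\to\infty}\bar u. \tag{9}$$

## 3. Stability analysis in the presence of diffusion

### 3.1 Linear stability analysis

Write $\sigma=(\beta-\alpha)/(\beta+\alpha)$. The pair $(u_s,\sigma)$ ranges over $(0,\infty)\times(-1,1)$. On an eigenfunction with eigenvalue $\mu$, the linearisation of (2) is

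$$J(\mu)=\begin{pmatrix}\gamma\sigma-\mu&\gamma u_s^2\\-\gamma(1+\sigma)&-\gamma u_s^2-d\mu\end{pmatrix},$$

with

$$\operatorname{tr}J=\gamma(\sigma-u_s^2)-(d+1)\mu,\qquad \det J=d\mu(\mu-\gamma\sigma)+\gamma u_s^2(\mu+\gamma). \tag{10}$$

Condition (1) says that $\gamma<(d+1)\mu$, which makes the trace negative. If $\gamma\le\mu_1$, all nonuniform modes are linearly stable for all $\alpha,\beta,d$.

### 3.2 A nonlinear measure of inhomogeneity

The rest of this section concerns (3). All constants depend only on $A$ and $\lambda$, and $g$ is assumed small in terms of them. Define

$$p=[u],\qquad Y=\max\{\|w\|_\infty,2\bar w\},\qquad Z=KY+\min\{p,\bar u/2\},\qquad K=18B.$$

The cap on $p$ and the term $2\bar w$ allow $Z$ to be controlled even when $u$ has large spikes. Below, $D^+$ is the upper right Dini derivative.

**Lemma 1.** *Let $K_1=111B$. At any time when $p<\bar u/2$,*

$$D^+Z\le-\tfrac12m^2KY-(\lambda-K_1\bar u\bar v)\,p,\qquad m\ge\bar u/2,\qquad \bar u\bar v\le4q .$$

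*Proof.* Since $M-m\le p<\bar u/2$, we have $m\ge\bar u/2$, $M\le3m$ and $M^2-m^2\le3\bar up$. Also $q\ge m^2\bar v/\bar u\ge\bar u\bar v/4$.

By (8), $w_t\le d\Delta w-M^2w+(M^2-m^2)V$. The maximum principle and $V-\|w\|_\infty=\min v\le\bar v$ give

$$D^+\|w\|_\infty\le-m^2\|w\|_\infty+(M^2-m^2)\bar v .$$

Averaging (8) gives the same inequality for $\bar w$. Hence $D^+Y\le-m^2Y+6\bar u\bar vp$.

Duhamel's formula and (5) give $D^+p\le-\lambda p+B\operatorname{osc}(u^2v)$, and

$$\operatorname{osc}(u^2v)\le M^2\operatorname{osc}v+(M^2-m^2)\min v\le9m^2Y+3\bar u\bar vp .$$

Near the time considered $Z=KY+p$, and adding the estimates proves the claim. ∎

The next lemma gives a sufficient condition for $p<\bar u/2$. It combines the selection of a good time, in the manner of Leray [23], with local $L^2$ estimates of the type in [24].

**Lemma 2.** *There are $T\ge\tau$ and $\eta>0$ with the following property. If $gT\le\log2$, $t\ge T$, and $\bar u(t)V(r)\le\eta$ for all $r\in[t-T,t]$, then $p(t)<\bar u(t)/2$.*

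*Proof.* Put $U(r)=u(t-T+r)/\bar u(t)$ for $0\le r\le T$. Then

$$U_r=\Delta U-gU+a_0+f,\qquad a_0=a/\bar u(t),\qquad 0\le f\le\eta U^2 .$$

By (6), $\|U(r)\|_1\le2$. Integrating the equation gives $a_0T+\int_0^T\|f\|_1\le1+2gT\le3$. Since $\int_0^1\varphi=5$, Duhamel's formula yields $\int_0^1\|U\|_2\le25A$. Choose $r_0\in[0,1]$ with $\|U(r_0)\|_2\le25A$.

For $r\ge r_0$,

$$\|U(r)\|_2\le28A+\eta A\int_{r_0}^r\varphi(r-r')\|U(r')\|_2^2\,dr' .$$

If $\eta$ is small in terms of $T$, continuity gives $\|U\|_2\le56A$ on $[r_0,T]$. Using $\|U^2\|_2\le\|U\|_2\|U\|_\infty$, we then obtain

$$\|U(r)\|_\infty\le28A^2\varphi(r-r_0)+56\eta A^2\int_{r_0}^r\varphi(r-r')\|U(r')\|_\infty\,dr' .$$

The supremum of $\|U(r)\|_\infty/\varphi(r-r_0)$ over $(r_0,T]$ is finite, and $\varphi*\varphi\le C_T\varphi$ on $(0,T]$. For small $\eta$ this supremum is therefore at most $56A^2$. Thus $\|U\|_\infty\le C_1:=112A^2$ on $[2,T]$.

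Finally, Duhamel's formula from $r=2$ and (5) give

$$[U(T)]\le BC_1e^{-\lambda(T-2)}+B\eta C_1^2/\lambda .$$

This is less than $1/2$ if $T$ is chosen large and then $\eta$ small. ∎

Fix $T$ and $\eta$, and set $K_2=2(2K+1)/\eta$ and $k=4(K_1+1)$. Fix $\theta\in(0,1)$ such that

$$4K_1\theta\le\lambda,\qquad 8\theta\le\eta,\qquad 8T\theta\le\log2,\qquad (K_2+\tau)\theta\le\log2 .$$

### 3.3 Analysis for the case of small $P$

**Lemma 3.** *If $s\ge T$ and $P\le2\theta$ on $[s,t]$, then*

$$Z(t)\le2Z(s)\exp\Big(-\frac1{36}\int_s^t\bar u^2\Big).$$

*Proof.* We first show that, throughout $[s,t]$,

$$D^+Z\le\big(-\tfrac12m^2+K_2q\bar u^2\big)Z. \tag{11}$$

Where $p<\bar u/2$, this follows from Lemma 1, because $K_1\bar u\bar v\le\lambda/2$ and $m^2\le2\theta\le\lambda$.

Suppose instead that $p(r)\ge\bar u(r)/2$. By Lemma 2, some $r'\in[r-T,r]$ satisfies $\bar u(r)V(r')>\eta$. On $[r',r]$ we have $m\le\bar u\le2\bar u(r)$, so $\int_{r'}^rm^2\le8T\theta\le\log2$. Since $V'\ge-m^2V$, at time $r$ we get

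$$\bar uV>\eta/2\ge2P,\qquad\text{and so}\qquad V>2S .$$

It follows that $2\bar w>V\ge\|w\|_\infty$. Thus $Y=2\bar w$ near $r$, and $V\le Z\le2KY$ at $r$.

Averaging (8) gives $\bar w'\le-m^2\bar w+q\bar u$. The function $\min\{p,\bar u/2\}$ is at most $\bar u/2$, with equality at $r$, so its Dini derivative there is at most $q\bar u/2$. Therefore

$$D^+Z\le-\tfrac12m^2Z+(2K+1)q\bar u .$$

Since $\bar u<2\bar u^2V/\eta\le2\bar u^2Z/\eta$, inequality (11) follows.

By (6) and (7),

$$\int_s^tq\bar u^2\le\theta+g\int_s^t\bar u^2,\qquad \int_s^tm^2\ge\frac19\Big(\int_s^t\bar u^2-2\theta\tau\Big).$$

Gronwall's inequality completes the proof, provided $36K_2g\le1$. ∎

### 3.4 Analysis for the case of large $P$

**Lemma 4.** *If $P\ge\theta/2$ and $p<\bar u/2$ on $[s,t]$, then*

$$Z(t)\le Z(s)\big(P(t)/P(s)\big)^ke^{-\theta(t-s)/32}.$$

*Proof.* Since $m^2/2\ge\bar u^2/8=(P-\bar u\bar v)/8$, we have $\min\{m^2/2,\lambda\}\ge\theta/16-\bar u\bar v/8$. Lemma 1 and (6) give

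$$D^+Z\le(-\theta/16+kq)Z\le\big(-\theta/16+2kg+k(\log P)'\big)Z .$$

Integrate, assuming $64kg\le\theta$. ∎

**Lemma 5.** *Let $W\ge\tau+1$ and $2304\,gW\le\theta$. Suppose that $P(s)\ge\theta$ and $P(s+W)\le e^{2gW}P(s)$. Then on $[s,s+W]$ both $\bar u$ and $P$ stay within a factor $2$ of their values at $s$. Moreover,*

$$\bar u(s)^2\ge P(s)/16,\qquad m\ge\bar u(s)/6\quad\text{on }[s+\tau,s+W].$$

*Proof.* By (6), $\int_s^{s+W}q\le4gW$. Together with the lower bounds on $(\log\bar u)'$ and $(\log P)'$, and $e^{4gW}\le2$, this gives the first assertion. The bound on $m$ follows from (7).

On $[s+\tau,s+W]$ we thus have $q\ge m^2\bar v/\bar u\ge\bar u\bar v/144$. At some $r\in[s+\tau,s+\tau+1]$ we have $q\le4gW$, and hence $\bar u\bar v\le\theta/4$. At that time $\bar u(r)^2=P(r)-\bar u\bar v\ge P(s)/4$. Finally, $\bar u(s)\ge\bar u(r)/2$. ∎

### 3.5 Interpretation of the dynamics

While $P$ is small, an inhomogeneity can at most double. While $P$ is large and $u$ is nearly uniform, a burst amplifies it by at most a power of the growth of $P$. The subsequent decline of $P$ is slow, which leaves time for the inhomogeneity to decay. It remains to show that every solution eventually enters, and stays in, the regime where these estimates apply.

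## 4. Main results

This section proves the global condition on the domain size, its explicit stationary counterpart, and a converse.

**Theorem 1 (Absence of patterns on small domains).** *There is $g_0>0$, depending only on the shape $\Omega/\ell$, with the following property. Suppose that*

$$\gamma\ell^2\le g_0. \tag{12}$$

*Then, for all $\alpha,\beta,d>0$, every positive solution of (2) satisfies*

$$\|u-\bar u\|_\infty+\|v-\bar v\|_\infty\le Ce^{-\delta t}$$

*for some $C,\delta>0$ depending on the solution. It converges uniformly either to $(u_s,v_s)$ or, orbitally, to one periodic orbit of the kinetic system. For convex domains, including all rectangles, $g_0$ is an absolute constant.*

*Proof.* The idea is to start from a late burst that is almost as large as any future burst. Its decline makes $Z$ so small that no later burst can destroy the condition $p<\bar u/2$.

We work with (3). In Steps 1–4, the constants $C,c$ depend only on $A$ and $\lambda$. A large window length $W$ is chosen in terms of these constants, and $g_0$ is chosen last.

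*Step 1: phases and scale.* If $P\le2\theta$ for all large $t$, Lemma 3 and $\bar u\ge m_0$ show that $Z$ decays exponentially, and we pass to Step 5.

Otherwise choose $s_1\ge T$ with $P(s_1)\ge2\theta$. Let $t_n$ be the first time after $s_n$ at which $P=\theta$. Let $s_{n+1}$ be the first time after $t_n$ at which $P=2\theta$. Call $[s_n,t_n]$ an *active phase* and $[t_n,s_{n+1}]$ a *low phase*. If some $t_n$ is infinite, the sequence stops there. By (6),

$$t_n-s_n\ge(\log2)/(2g)\ge W. \tag{13}$$

Let $\mathcal T=\{t:P(t)\ge\theta\}$ and $F=PS$. Define $\rho$ by

$$\rho^3=\limsup_{t\to\infty,\ t\in\mathcal T}F(t).$$

Because $\bar u\le\sqrt P\le S$ and $S$ is bounded, we have $\sqrt\theta\le\rho<\infty$. For all large $t\in\mathcal T$ we have $F\le2\rho^3$, and hence

$$P\le2\rho^2,\qquad S\le\frac{2\rho^3}{\theta},\qquad \frac{P^2}{2\rho^3}\le\frac{P^2}{F}=\bar u\le2\rho. \tag{14}$$

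Outside $\mathcal T$ we have $\bar u\le\sqrt\theta\le\rho$. Thus $\bar u\le2\rho$ at all large times, and (9) gives $b\le2g\rho$.

*Step 2: $V\le C\rho^7$ for all large $t\in\mathcal T$.* In a late active phase, (7) and (14) give $m\ge\theta^2/(6\rho^3)$ after time $s_n+\tau$. From $V'=b-m^2V$ we obtain

$$V(t)\le V(s_n)+b\tau+36b\rho^6/\theta^4\le V(s_n)+C\rho^7\qquad(s_n\le t\le t_n). \tag{15}$$

If the last active phase is infinite, the same equation gives $\limsup V\le C\rho^7$, as required.

Otherwise apply Lemma 5 at $s=t_n-W$, which is allowed by (13). It gives $m^2\ge\theta/576$ on $[t_n-W+\tau,t_n]$. For large $W$, therefore,

$$V(t_n)\le\tfrac14V(t_n-W)+bW\le\tfrac14V(s_n)+C\rho^7 .$$

Here $bW\le2\rho$, so $C$ is independent of $W$. For $t\in[t_n,s_{n+1}]\cap\mathcal T$, Lemma 3 and $Y\le2V$ give

$$V(t)\le S(t)+\frac{Z(t)}{2K}\le S(t)+2V(t_n)+\bar u(t_n)\le\tfrac12V(s_n)+C\rho^7. \tag{16}$$

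Taking $t=s_{n+1}$ shows that $\limsup_nV(s_n)\le C\rho^7$. The claim follows from (15) and (16).

*Step 3: a time at which $Z$ is small.* Choose $t_*\in\mathcal T$ so late that Steps 1 and 2 apply from $t_*$ onwards, and such that

$$F(t_*)\ge\rho^3/2,\qquad F(t)\le e^{gW}F(t_*)\quad\text{for all }t\in\mathcal T,\ t\ge t_* .$$

Put $t^*=t_*+W$. If $t^*\notin\mathcal T$, then $P(t^*)<P(t_*)$. If $t^*\in\mathcal T$, then $P(t^*)=F(t^*)/S(t^*)\le e^{2gW}P(t_*)$. In both cases Lemma 5 applies at $t_*$.

The lemma gives $S(t_*)\le16\bar u(t_*)$, so $\bar u(t_*)\ge\rho/8$. Hence

$$P(t^*)\ge\rho^2/256,\qquad m\ge\rho/48\quad\text{on }[t_*+\tau,t^*].$$

For $t=t_*+\tau+x\le t^*$ with $x>0$, Step 2 and the equation for $V$ now yield

$$2\rho V(t)\le C\rho^8e^{-c\rho^2x}+Cg\le Cx^{-4}+Cg .$$

So there is $W_0$, independent of $W$, such that $2\rho V\le\eta$ on $[t_*+W_0,t^*]$ when $g$ is small.

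Take $W>W_0+T$. On $[t_*+W_0+T,t^*]$, Lemma 2 gives $p<\bar u/2$, and $Z\le K\eta/\rho+\rho\le C\rho$. Lemma 4 applies on this interval, where $P$ varies by a factor of at most $4$. Thus

$$Z(t^*)\le\varepsilon_W\rho,\qquad \varepsilon_W=Ce^{-\theta(W-W_0-T)/32}. \tag{17}$$

*Step 4: propagation.* Set $\Lambda=Z/\max\{P,\theta\}^k$. Suppose that $t\in\mathcal T$, $t\ge t^*$ and $\Lambda(t)\le2^{k+1}\Lambda(t^*)$. By (14), (17) and $k\ge2$,

$$\frac{Z(t)}{\bar u(t)}\le2^{k+1}\varepsilon_W\rho\Big(\frac{256P}{\rho^2}\Big)^k\frac{2\rho^3}{P^2}\le C\varepsilon_W .$$

Fix $W$ so large that $C\varepsilon_W<1/2$. Then $Z(t)<\bar u(t)/2$, which forces $p(t)<\bar u(t)/2$.

Consider an active phase after $t^*$, or the remainder of the one containing $t^*$. Suppose that it starts at a time $s$ with $\Lambda(s)\le2^{k+1}\Lambda(t^*)$. As long as $p<\bar u/2$, Lemma 4 gives

$$\Lambda(t)\le\Lambda(s)e^{-\theta(t-s)/32}. \tag{18}$$

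By the preceding paragraph and continuity, there can be no first time at which $p=\bar u/2$. Hence (18) holds throughout the phase.

For $s\le t$ in one low phase, Lemma 3 gives

$$\Lambda(t)\le2^{k+1}\Lambda(s)e^{-m_0^2(t-s)/36}.$$

If $128(k+1)g\le\theta$, then (13) shows that the factor in (18) over a complete active phase is at most $2^{-k-1}e^{-\theta(t_n-s_n)/64}$. Each complete active phase therefore cancels the loss in the preceding low phase. Induction over the phases gives

$$\Lambda(t)\le2^{k+1}\Lambda(t^*)e^{-\delta(t-t^*)}\quad(t\ge t^*),\qquad \delta=\min\{\theta/64,\ m_0^2/36\}.$$

Since $P$ is bounded, $Z$ decays exponentially.

*Step 5: conclusion.* Once $Z<m_0/2$, we have $\operatorname{osc}u+\operatorname{osc}v\le p+Y\le Z$. This proves the exponential estimate. Only finitely many smallness conditions were imposed on $g$, all in terms of $A$ and $\lambda$. Remark 2.2 gives the assertion for convex domains.

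The bounded curve $(\bar u,\bar v)$ now solves the kinetic system up to an exponentially decaying error. We apply Thieme's theorem [25] for asymptotically autonomous planar systems with finitely many equilibria. It states that the $\omega$-limit set is an equilibrium, or a union of periodic orbits and possibly centres surrounded by them, or contains a cyclic chain of equilibria.

The kinetic system is analytic, and its only equilibrium has $\det J(0)>0$. It is therefore a sink, a source or a centre, and has no homoclinic orbit. This excludes a cyclic chain.

Periodic orbits are isolated. Otherwise analyticity of the return map would produce an annulus of periodic orbits surrounding the equilibrium. The estimates of Section 2.3 confine all periodic orbits in the positive quadrant to one compact set. The outer boundary of a maximal such annulus would then be a non-isolated periodic orbit, and the annulus would extend beyond it, a contradiction. In particular there is no centre. Being connected, the $\omega$-limit set is the equilibrium or a single periodic orbit. ∎

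### 4.1 Remark

Under (12), every steady, time-periodic or recurrent solution is spatially uniform. Uniform oscillations remain possible, since solutions of the kinetic system solve (2) on every domain. The diffusion of $v$ was used only through the maximum principle and conservation of the mean, which is why $d$ does not enter (12).

**Theorem 2 (Explicit condition for stationary patterns).** *Let $\Omega$ be convex, and set $\kappa_1=1$, $\kappa_2=4/5$, $\kappa_3=9/17$. If $\gamma\le\kappa_N\mu_1$, then $(u_s,v_s)$ is the only positive steady state of (2), for all $\alpha,\beta,d>0$.*

*Proof.* The constants are those of the scalar problem in [17]. The additional point is that the term produced by $v$ has a favourable sign.

Let $\Phi$ be smooth and increasing, and put $z=(\beta/v)^{1/2}$. The second equation reads $d\Delta v=\gamma v(u^2-z^2)$, so $\Delta v\,(\Phi(u)-\Phi(z))\ge0$. Since $z$ is a decreasing function of $v$,

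$$\int\nabla v\cdot\nabla\Phi(u)=-\int\Phi(u)\Delta v\le-\int\Phi(z)\Delta v=\int\nabla v\cdot\nabla\Phi(z)\le0. \tag{19}$$

Write $u=f^n$ with $n=(N+2)/N$, and let $G=|\nabla f|^2/f$. The first equation becomes

$$\Delta f+(n-1)G+\frac\gamma n\big(\alpha f^{1-n}-f+vf^{n+1}\big)=0 .$$

Multiply by $\Delta f+(n+1)G=f^{-n-1}\operatorname{div}(f^{n+1}\nabla f)$ and integrate. By (19) with $\Phi(u)=u^{(n+2)/n}/(n+2)$,

$$I-\gamma\int|\nabla f|^2+2\gamma\alpha\int f^{-n}|\nabla f|^2=\frac\gamma n\int f^{n+1}\nabla v\cdot\nabla f\le0, \tag{20}$$

where

$$I=\int\big[(\Delta f)^2+2nG\Delta f+(n^2-1)G^2\big].$$

Let $E$ be the trace-free part of the Hessian of $f$, and put $e=E(\nabla f,\nabla f)/f$. Then $e^2\le\frac{N-1}N|E|^2G^2$. The identity $\int\operatorname{div}(G\nabla f)=0$ gives $n\int G\Delta f=\int(G^2-2e)$.

On a convex domain the Neumann condition implies $\int|\nabla^2f|^2\le\int(\Delta f)^2$, that is, $\int|E|^2\le\frac{N-1}N\int(\Delta f)^2$. Young's inequality now gives

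$$I=\int\big[(\Delta f)^2-4e+(n^2+1)G^2\big]\ge\Big(1-\frac{4(N-1)^2}{N^2(n^2+1)}\Big)\int(\Delta f)^2 .$$

The coefficient equals $\kappa_N$, so $I\ge\kappa_N\mu_1\int|\nabla f|^2$. As $\alpha>0$, (20) forces $\nabla f=0$. The first equation then makes $v$ constant. ∎

**Theorem 3 (Stationary and spatio-temporal patterns).** *Let $\Omega$ be a box, or a smooth domain on which $\mu_1$ is simple, and let $\gamma>\mu_1$. There are parameters $\alpha,\beta,d>0$ for which (2) has a nonconstant positive steady state. There are also parameters, satisfying $\gamma<(d+1)\mu_1$, for which (2) has a positive time-periodic solution that is nonconstant in both space and time.*

*Proof.* We locate a Turing–Hopf point and apply the classical reduction for this mode interaction [26]. On a box we restrict to functions of the coordinate along a longest side, so $\mu_1$ may be assumed simple.

Fix $\sigma\in(\mu_1/\gamma,1)$ so close to $\mu_1/\gamma$ that $\mu':=\gamma(\gamma\sigma-\mu_1)/(\gamma+\mu_1)<\mu_1$. Consider the parameter values

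$$u_s=\sqrt\sigma,\qquad d=\frac{\gamma\sigma(\gamma+\mu_1)}{\mu_1(\gamma\sigma-\mu_1)},\qquad \omega=\gamma\sqrt\sigma. \tag{21}$$

Here $d\mu_1>\gamma$. By (10), $J(0)$ has eigenvalues $\pm i\omega$, the trace of $J(\mu)$ is negative for $\mu>0$, and $\det J(\mu)$ vanishes exactly at $\mu'$ and $\mu_1$.

Rescale time so that the unknown period $2\pi/\omega$ becomes $2\pi$. On periodic parabolic Hölder spaces the linearisation at (21) is Fredholm of index zero. Its kernel consists of the stationary $\mu_1$-mode and the uniform modes $e^{\pm it}$.

Apply Lyapunov–Schmidt reduction with the spectral projections onto these modes. Let $\xi$ and $r$ be their real amplitudes, after fixing the phase. We obtain one real equation $R_1=0$ and one complex equation $R_2=0$, smooth in $(\xi,r,d,u_s,\omega)$.

The spaces of uniform functions and of time-independent functions are both invariant. Hence $R_1=0$ when $\xi=0$, and $R_2=0$ when $r=0$. We may therefore write $R_1=\xi h_1$ and $R_2=rh_2$. At $\xi=r=0$, the functions $h_1$ and $h_2$ are nonvanishing multiples of

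$$\det J(\mu_1)\qquad\text{and}\qquad\det(i\omega-J(0))=\gamma^2u_s^2-\omega^2-i\omega\gamma(\sigma-u_s^2).$$

At (21), the first has nonzero derivative in $d$. The second is independent of $d$, and its real Jacobian in $(u_s,\omega)$ is nonsingular. The implicit function theorem solves $h_1=h_2=0$ for $(d,u_s,\omega)$ at all small $(\xi,r)$.

The resulting solutions are close to $(u_s,v_s)$, hence positive, and $d\mu_1>\gamma$ persists. Taking $\xi\ne0$ and $r=0$ gives the steady states. Taking $\xi r\ne0$ gives the periodic solutions. ∎

### 4.2 Remark

On a square, the periodic solutions of Theorem 3 satisfy (1) for every nonuniform mode. The statement of [3] about the eigenvalues of those modes is correct, but (1) does not rule out patterns that oscillate in time.

## 5. Conclusion

One bound on the domain size excludes all persistent spatial patterns of the activator-depleted system, throughout the parameter space $(\alpha,\beta,d)$. For a rectangle with longest side $L$, the results are as follows.

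| Condition | Behaviour |
|---|---|
| $\gamma L^2\le g_0/2$ | Every solution becomes uniform, for all $\alpha,\beta,d$ |
| $\gamma L^2\le4\pi^2/5$ | No stationary pattern exists, for any $\alpha,\beta,d$ |
| $\gamma L^2>\pi^2$ | Stationary and spatio-temporal patterns exist for suitable $\alpha,\beta,d$ |

On an interval of length $L$ the stationary classification is exact: a pattern exists for some parameters if and only if $\gamma L^2>\pi^2$.

### 5.1 Ideas for future work

The constant $g_0$ has not been evaluated, and the proof would give a very small value. Theorem 1 therefore identifies the optimal scaling but not the optimal constant. It is natural to ask whether that constant is $\pi^2$ on an interval. The restriction $N\le3$ enters the proof of Theorem 1 through the integrability of $\varphi$ in Lemma 2, and higher dimensions would need a different regularity argument. Extensions to cross-diffusion and to growing domains are also left open.
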